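\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{C}}

\numberwithin{equation}{section}

\title[A short proof of recovery by one far-field pattern]{A short proof that one far-field pattern determines a piecewise constant refractive index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We revisit three uniqueness theorems of Bl{\aa}sten and Liu in inverse acoustic scattering. They state that, if the total wave is nonzero at the relevant vertices, one far-field pattern determines a convex polyhedral scatterer with its vertex values, a piecewise constant medium on a known polyhedral grid, and a piecewise constant medium with unknown nested polyhedral layers. We prove all three with one explicit harmonic function and the dominated convergence theorem. The proof is the same in two and three dimensions, and it needs no complex geometrical optics solutions, Laplace transforms or remainder estimates. The H\"older hypothesis at a vertex is weakened to the existence of a limit.
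\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mathematical setup}
Fix $n\in\{2,3\}$, a wave number $k>0$, and an incident wave $u^i$ satisfying $(\Delta+k^2)u^i=0$ in $\R^n$. An inhomogeneous medium is described by a compactly supported complex potential $V\in L^\infty(\R^n)$. Its total wave $u\in H^1_{loc}(\R^n)$ solves
\begin{equation}\label{eq:scat}
 \big(\Delta+k^2(1+V)\big)u=0\quad\text{in }\R^n,\qquad
 \lim_{r\to\infty}r^{\frac{n-1}{2}}(\partial_r-ik)(u-u^i)=0,
\end{equation}
where $r=\abs{x}$ and the limit is uniform in $\hat x=x/r$. The far-field pattern $A_{u^i}$ is defined by the expansion
\[
 u(r\hat x)=u^i(r\hat x)+r^{-\frac{n-1}{2}}e^{ikr}\big(A_{u^i}(\hat x)+\mathcal O(r^{-1})\big).
\]
The inverse problem is to find $V$ from $A_{u^i}$ for just one $u^i$. Throughout, $V'$ is a second potential, and $u'$ and $A'_{u^i}$ are its total wave and far-field pattern for the same $k$ and $u^i$.

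Bl{\aa}sten and Liu \cite{BL} proved uniqueness for two classes of piecewise constant polyhedral media, and for the shape and vertex values of a convex polyhedral medium. The aim of this paper is a simpler proof of their theorems.

\subsection{Connection to existing studies}
Corner scattering goes back to Bl{\aa}sten, P\"aiv\"arinta and Sylvester \cite{BPS}, and Hu, Salo and Vesalainen \cite{HSV} applied it to shape determination. Ikehata \cite{Ike} had earlier recovered the convex hull of a polygonal source from one measurement. The analytic core of \cite{BL} is a local statement of this type: if $u=u'$ outside a convex corner and these waves are nonzero at its vertex, then $V-V'$ vanishes at the vertex.

The proof of that statement in \cite{BL} uses complex geometrical optics (CGO) solutions with $L^p$ bounds on their remainders, which is why it needs a H\"older exponent above $1/4$ when $n=3$. It also requires a separate study of the Laplace transform of a polyhedral cone.

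The simplest later proof known to us, and the one closest to ours, is due to Bl{\aa}sten \cite{Bla}. There the lower order terms are treated as a source for the Laplacian, and the equation is tested against the planar harmonic function $\exp(-\sqrt{s(x_1+ix_2)})$. One evaluates the integral of this function over a sector, justifies Green's formula at its branch point, and bounds the tail, boundary and H\"older error terms as $s\to\infty$. The three-dimensional case is then reduced to the planar one by a Fourier transform along an edge.

Other approaches use more theory. Elschner and Hu \cite{EH} and Hu and Li \cite{HL} analyse corner singularities in weighted spaces. Cakoni and Vogelius \cite{CV} and Salo and Shahgholian \cite{SS} apply regularity theory for free boundaries. The recent work of Ruff and Xiao \cite{RX} on corners made of several sectors is again based on CGO solutions. These papers and \cite{Bla} also cover situations, such as non-convex corners or waves vanishing at the vertex, that do not arise in \cite{BL} and are not treated here.

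\subsection{Simplifications to the method}
Let $\K$ be the cone at a vertex, placed at the origin. If $v$ has compact support in $\overline\K$ and $h$ is harmonic near $\overline\K$, then
\[
 \int_\K(\Delta v)(\varepsilon x)\,h(x)\,dx=0\qquad\text{for all }\varepsilon>0 .
\]
When $\Delta v$ is bounded and $h$ is integrable over $\K$, we can let $\varepsilon\to0$ under the integral sign. So all that is needed is one such $h$ with $\int_\K h\neq0$. We take $h$ to be a directional derivative of a \emph{positive} harmonic function. Its integral then has a sign by the fundamental theorem of calculus, whatever the dimension and however many faces the cone has. No integral is evaluated, no error terms appear, and there is no reduction of dimension.

Several ingredients are borrowed. Testing against harmonic functions comes from \cite{Bla}, cutting off near the vertex is used in \cite{EH,HL}, and rescaling at a boundary point is the usual blow-up of free boundary theory, see \cite{SS2}. The positive function is the Kelvin transform of the classical harmonic function of a wedge. The existence of $h$ says that $\K$ is not a null quadrature domain, a known fact of potential theory \cite{Sak,KM} which we prove directly. The comparison of convex hulls and the two inductions follow \cite{BL}, with analyticity in place of Holmgren's theorem. Our contribution is the short proof of the local statement in Lemmas~\ref{lem:h} and~\ref{lem:corner}.

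Section 2 states the theorems and Section 3 proves them.

\section{Main results}

\subsection{Geometric setup}
By a \emph{cell} we mean a nonempty bounded open convex polygon ($n=2$) or polyhedron ($n=3$). We consider three classes of potentials in $L^\infty(\R^n)$.

\begin{definition}\label{def:cell}
Let $\Sigma_1,\Sigma_2,\ldots$ be pairwise disjoint sets, each a cell or empty, with bounded union. Suppose that
\begin{enumerate}
\item the exterior $\Sigma_0=\R^n\setminus\overline{\bigcup_{j\geq1}\Sigma_j}$ is connected;
\item every nonempty $\Sigma_m$, $m\geq1$, has a vertex with a neighbourhood that meets no $\Sigma_j$ with $j>m$.
\end{enumerate}
A bounded potential $V=\sum_{j\geq1}V_j\chi_{\Sigma_j}$, $V_j\in\C$, is then said to have the \emph{polyhedral cell geometry} $(\Sigma_j)$.
\end{definition}

\begin{definition}\label{def:nest}
Let $D_1,D_2,\ldots$ be cells or empty sets with $\overline{D_{j+1}}\subset D_j$. Let $V_0=0$, and let $V_j\in\C$ satisfy $V_j\neq V_{j-1}$ for $j\geq1$. A bounded potential
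\[
 V=\sum_{j\geq1}V_j\chi_{D_j\setminus\overline{D_{j+1}}}
\]
is then said to have the \emph{polyhedral nested geometry} $(D_j)$.
\end{definition}

\begin{definition}\label{def:adm}
Let $P$ be a cell and $\varphi\in L^\infty(\R^n)$. We call $\chi_P\varphi$ \emph{admissible} if the restriction of $\varphi$ to $P$ has a nonzero limit at every vertex $x_c$ of $P$. This limit is written $\varphi(x_c)$.
\end{definition}

Limits of $L^\infty$ functions always refer to a suitable representative.

\begin{remark}
These classes contain those of \cite{BL}. Condition (1) of Definition~\ref{def:cell} is the standing assumption of \cite[Section 1.1 and (2.1)]{BL} that the medium has connected exterior. Condition (2) follows from the requirement there that a path from the vertex to infinity keep a positive distance from the later cells. The union of the closed cells need not be simply connected here. In Definition~\ref{def:adm}, \cite{BL} asks in addition that $\varphi$ be $C^\alpha$ near the vertices, with $\alpha>0$ for $n=2$ and $\alpha>1/4$ for $n=3$.
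\end{remark}

\subsection{Unique recovery results}
As in \cite{BL}, we assume at certain vertices $x_c$ that
\begin{equation}\label{eq:nonzero}
 u(x_c)\neq0\quad\text{or}\quad u'(x_c)\neq0 .
\end{equation}
The following are Theorems 2.5--2.7 of \cite{BL}, for the slightly larger classes above.

\begin{theorem}\label{thm:adm}
Let $V=\chi_P\varphi$ and $V'=\chi_{P'}\varphi'$ be admissible, and let \eqref{eq:nonzero} hold at all vertices of $P$ and of $P'$. If $A_{u^i}=A'_{u^i}$, then $P=P'$, and $\varphi(x_c)=\varphi'(x_c)$ at every vertex $x_c$.
\end{theorem}

\begin{theorem}\label{thm:cell}
Let $V$ and $V'$ have the same polyhedral cell geometry $(\Sigma_j)$, and let \eqref{eq:nonzero} hold at all vertices of its cells. Then $A_{u^i}=A'_{u^i}$ implies $V=V'$.
\end{theorem}

\begin{theorem}\label{thm:nest}
Let $V$ and $V'$ have polyhedral nested geometries $(D_j)$ and $(D_j')$, and let \eqref{eq:nonzero} hold at all vertices of the $D_j$ and the $D_j'$. Then $A_{u^i}=A'_{u^i}$ implies $V=V'$.
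\end{theorem}

\begin{remark}
It is observed in \cite{BL} that \eqref{eq:nonzero} holds for plane waves of low frequency. Indeed, let $\abs{u^i}=1$, let $K$ be a closed ball containing all the cells, and let $\Phi_k$ be the outgoing fundamental solution. Put $\kappa=k^2\sup_K(\abs{\Phi_k}*\abs{V})$, which tends to $0$ as $k\to0$. Once $\kappa<1/2$, the Lippmann--Schwinger equation $u=u^i+k^2\Phi_k*(Vu)$ gives $\abs{u-u^i}\leq\kappa/(1-\kappa)<1$ on $K$.
\end{remark}

\section{Proofs}

We rely on three textbook facts.
\begin{enumerate}
\item[(a)] A solution of \eqref{eq:scat} belongs to $H^2_{loc}\cap C^1$. Indeed, interior regularity gives $u\in H^2_{loc}\subset C^0$, so $\Delta u$ is locally bounded, and the Newtonian potential of a bounded compactly supported function is $C^1$ \cite[Theorem 8.8 and Lemma 4.1]{GT}.
\item[(b)] For a constant $c\in\C$, every distributional solution of $(\Delta+c)v=0$ in an open set is real-analytic \cite[Section 8.6]{Hor}.
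\item[(c)] A radiating solution of $(\Delta+k^2)v=0$ outside a ball vanishes there if its far-field pattern is zero. This is Rellich's lemma \cite{CK}.
\end{enumerate}
From now on $w=u-u'$. Subtracting the equations for $u$ and $u'$ gives
\begin{equation}\label{eq:w}
 \Delta w=-k^2(1+V)w-k^2(V-V')u'\qquad\text{a.e. in }\R^n .
\end{equation}

We begin with the test function.

\begin{lemma}\label{lem:h}
Let $\K$ be a nonempty open convex cone with vertex $0$, contained in the wedge $W=\{x\in\R^n\mid 0<\arg(x_1+ix_2)<\theta\}$, where $0<\theta<\pi$. Then there is a function $h$, harmonic in a neighbourhood of $\overline\K$ and integrable over $\K$, such that $\int_\K h\,dx>0$.
\end{lemma}

\begin{proof}
Put $\lambda=\pi/\theta>1$ and define on $W$
\[
 p(x)=\operatorname{Im}\,(x_1+ix_2)^\lambda,\qquad G(x)=\abs{x}^{2-n-2\lambda}p(x).
\]
The function $p$ is harmonic and homogeneous of degree $\lambda$. Hence $\Delta(\abs{x}^sp)=s(s+n-2+2\lambda)\abs{x}^{s-2}p$ for every $s$, and $G$ is harmonic. From $0<p\leq\abs{x}^\lambda$ and $\abs{\nabla p}\leq\lambda\abs{x}^{\lambda-1}$ we get, for some constant $M$,
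\begin{equation}\label{eq:G}
 0<G(x)\leq\abs{x}^{2-n-\lambda},\qquad \abs{\nabla G(x)}\leq M\abs{x}^{1-n-\lambda}\qquad(x\in W).
\end{equation}
Fix a unit vector $e\in\K$ and set
\[
 h(x)=-e\cdot\nabla G(x+e).
\]
The closed set $\overline\K+e$ lies in $\K\subset W$, and in particular has positive distance from the origin. So $h$ is harmonic near $\overline\K$, and it is integrable over $\K$ by \eqref{eq:G}, because $\lambda>1$.

For $y\in e^\perp$, the point $y+te$ lies in $\K$ for large positive $t$, since $e+y/t\to e$. It lies outside $W$ for large negative $t$, since its second coordinate is then negative. By convexity, $\{t\mid y+te\in\K\}$ is a half-line $(t_y,\infty)$. As $G$ is positive and tends to zero at infinity, Fubini's theorem gives
\[
 \int_\K h\,dx=-\int_{e^\perp}\int_{t_y}^\infty\frac{d}{dt}G(y+te+e)\,dt\,dy
 =\int_{e^\perp}G(y+t_ye+e)\,dy>0 .\qedhere
\]
\end{proof}

The local statement at a corner now follows by rescaling.

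\begin{lemma}\label{lem:corner}
Let $x_c$ be a vertex of a cell $P$ at which \eqref{eq:nonzero} holds, and let $w=0$ in $B\setminus\overline P$ for some open ball $B$ centred at $x_c$. If $(V-V')(x)\to c$ as $x\to x_c$ within $P$, then $c=0$.
\end{lemma}

\begin{proof}
Take $x_c=0$ and shrink $B$ so that $B\cap P=B\cap\K$ for an open convex cone $\K$. Two of the sides ($n=2$) or faces ($n=3$) of $P$ at $x_c$ bound a wedge of angle less than $\pi$ that contains $\K$. After a rotation, Lemma~\ref{lem:h} therefore provides a function $h$ for $\K$. By continuity $w(0)=0$, so \eqref{eq:nonzero} gives $u'(0)=u(0)\neq0$.

Choose $\eta\in C_0^\infty(B)$ equal to $1$ near $0$. Then $\eta w\in H^2(\R^n)$ has compact support in $\overline\K$. By (a) and \eqref{eq:w}, the function
\[
 f=\Delta(\eta w)=\eta\Delta w+2\nabla\eta\cdot\nabla w+w\Delta\eta
\]
is bounded, and $f(x)\to-k^2c\,u'(0)$ as $x\to0$ within $\K$. For $\varepsilon>0$ the function $h(\cdot/\varepsilon)$ is harmonic in a neighbourhood of $\supp(\eta w)$. Integrating by parts twice in that neighbourhood produces no boundary terms, and so
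\[
 0=\varepsilon^{-n}\int_\K f(x)h(x/\varepsilon)\,dx=\int_\K f(\varepsilon x)h(x)\,dx .
\]
Letting $\varepsilon\to0$, dominated convergence yields $k^2c\,u'(0)\int_\K h\,dx=0$. Hence $c=0$.
\end{proof}

Convexity turns this into a comparison of two cells.

\begin{proposition}\label{prop:equal}
Suppose that $V-V'=\chi_P\varphi-\chi_{P'}\varphi'$ a.e., where $\chi_P\varphi$ is admissible or $P=\emptyset$, and likewise for $\chi_{P'}\varphi'$. Suppose also that $w=0$ outside $\overline P\cup\overline{P'}$, and that \eqref{eq:nonzero} holds at all vertices of $P$ and of $P'$. Then $P=P'$, and $\varphi(x_c)=\varphi'(x_c)$ at every vertex $x_c$.
\end{proposition}

\begin{proof}
If a vertex $x_c$ of $P$ lay outside $\overline{P'}$, then Lemma~\ref{lem:corner}, applied in a ball disjoint from $\overline{P'}$, would give $\varphi(x_c)=0$, contrary to admissibility. Since $\overline P$ is the convex hull of its vertices, $\overline P\subset\overline{P'}$. By symmetry the closures are equal, and so are their interiors $P$ and $P'$. Lemma~\ref{lem:corner} now applies at each vertex with $c=\varphi(x_c)-\varphi'(x_c)$.
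\end{proof}

Two more observations let us carry the identity $w=0$ inwards.

\begin{lemma}\label{lem:spread}
Let $U$ be open and connected, and let $w=0$ in a nonempty open set $U_0\subset U$. If $V=V'=c$ a.e. in $U\setminus U_0$ for a constant $c$, then $w=0$ in $U$.
\end{lemma}

\begin{proof}
The equation $(\Delta+k^2(1+c))w=0$ holds trivially in $U_0$, and a.e. in $U\setminus U_0$ by \eqref{eq:w}. As $w\in H^2_{loc}$, it holds in $U$ in the sense of distributions. By (b), $w$ is real-analytic in $U$, so it vanishes there.
\end{proof}

\begin{lemma}\label{lem:conn}
If each of $P,P'$ is a cell or empty, then $E=\R^n\setminus(\overline P\cup\overline{P'})$ is connected.
\end{lemma}

\begin{proof}
Let $x\in E$. By convexity there are unit vectors $a,a'$ with $a\cdot(y-x)<0$ for $y\in\overline P$ and $a'\cdot(y-x)<0$ for $y\in\overline{P'}$. Take a unit vector $d\perp a$, with its sign chosen so that $a'\cdot d\geq0$. The ray $\{x+td\mid t\geq0\}$ stays in $E$ and joins $x$ to the exterior of a large ball, which is a connected subset of $E$.
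\end{proof}

In the remaining proofs $A_{u^i}=A'_{u^i}$, so $w=0$ outside a large ball by (c). Lemma~\ref{lem:spread} with $c=0$ then gives
\begin{equation}\label{eq:ext}
 w=0\ \text{ in every unbounded connected open set where } V=V'=0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:adm}]
By Lemma~\ref{lem:conn} and \eqref{eq:ext}, $w=0$ outside $\overline P\cup\overline{P'}$. Now apply Proposition~\ref{prop:equal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cell}]
We show by induction on $m\geq0$ that $V=V'$ and $w=0$ in $\Sigma_m$. For $m=0$ this follows from \eqref{eq:ext}. Let $m\geq1$, assume the claim for all smaller indices, and suppose $\Sigma_m\neq\emptyset$, as otherwise there is nothing to prove.

Choose an open ball $B$, centred at a vertex of $\Sigma_m$, that meets no $\Sigma_j$ with $j>m$. Being open, $B$ also misses the closure of their union. Hence
\[
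 B\setminus\overline{\Sigma_m}\subset\overline{\Sigma_0}\cup\dots\cup\overline{\Sigma_{m-1}},
\]
and $w$ vanishes on this set by continuity. Lemma~\ref{lem:corner} gives $V_m=V_m'$. Lemma~\ref{lem:spread}, with $U=B\cup\Sigma_m$, $U_0=B\setminus\overline{\Sigma_m}$ and $c=V_m$, then gives $w=0$ in $\Sigma_m$. This completes the induction, and both potentials vanish off the cells.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nest}]
The sets $E_m=\R^n\setminus(\overline{D_m}\cup\overline{D_m'})$ increase with $m$ and are connected by Lemma~\ref{lem:conn}. Consider the statement
\begin{equation}\label{eq:ind}
 w=0\text{ in }E_m,\qquad D_j=D_j'\text{ and }V_j=V_j'\text{ for }1\leq j<m .
\end{equation}
It holds for $m=1$ by \eqref{eq:ext}. Assume it for some $m\geq1$. Almost everywhere,
\[
 V=\sum_{j=1}^{m-1}(V_j-V_{j-1})\chi_{D_j}+\chi_{D_m}(V-V_{m-1}),
\]
and $V'$ has the analogous decomposition with the same sum over $j$. Inside $D_m$ and near its vertices, $V-V_{m-1}$ equals the nonzero constant $V_m-V_{m-1}$, and similarly for $V'$. So Proposition~\ref{prop:equal} applies with $P=D_m$ and $P'=D_m'$, and gives $D_m=D_m'$.

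If this set is empty, the decompositions show that $V=V'$. Otherwise the proposition also gives $V_m=V_m'$. Then $V=V'=V_m$ a.e. in $E_{m+1}\setminus E_m$, and Lemma~\ref{lem:spread} yields $w=0$ in $E_{m+1}$. This is \eqref{eq:ind} for $m+1$. If no $D_m$ is empty, then \eqref{eq:ind} holds for every $m$, and the series defining $V$ and $V'$ agree term by term.
\end{proof}

\end{document}
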